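\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\IM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\var}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Flows with anisotropic regularity: a short proof]
{A short proof of the fundamental estimate \\ for Lagrangian flows with anisotropic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohun, Bouchut and Crippa proved a quantitative stability estimate for regular Lagrangian flows when one off-diagonal block of the gradient of the vector field consists of singular integrals of measures, and the other blocks of singular integrals of integrable functions. We give a short, self-contained proof. A pointwise bound on the mollified kernel controls the relevant difference quotients directly in $L^1$, so that no Calder\'on--Zygmund theory, weak Lebesgue spaces or interpolation are needed. The proof also removes two hypotheses: the smoothness of the kernels and the local $L^p$ integrability of the vector field for some $p>1$.
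\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flows of non smooth vector fields}

Consider the ordinary differential equation
$$
\p_s X(s,x)=b(s,X(s,x))\,,\qquad X(t,x)=x\,,
$$
for a vector field $b:(0,T)\times\R^N\to\R^N$. Below Lipschitz regularity one looks for a \emph{regular Lagrangian flow}, which solves the equation for almost every $x$ and compresses volumes by at most a bounded factor. Under bounds on the divergence, this problem is well posed for Sobolev fields (DiPerna and Lions \cite{DL}) and for $BV$ fields (Ambrosio \cite{A}). Both theorems were obtained through the associated transport equation.

\subsection{Quantitative estimates}

Crippa and De Lellis \cite{CDL} compared two flows $X$ and $\bar X$ directly, by integrating $\log(1+|X-\bar X|/\delta)$ over the initial points. Uniqueness follows once
\begin{equation}\label{e:goal}
\iint\frac{|b(s,X)-b(s,\bar X)|}{\delta+|X-\bar X|}\,dx\,ds=o\Big(\log\frac1\delta\Big)\qquad\text{as }\delta\to0\,.
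\end{equation}
If $Db\in L^p$ with $p>1$, the maximal theorem shows that the left hand side is bounded. Jabin \cite[Section 4]{J} proved \eqref{e:goal} for $Db\in L^1$. He controlled the quotient by convolving $|Db|$ with $|z|^{1-N}(\delta+|z|)^{-1}$, whose integral over a ball is of order $\log(1/\delta)$, and gained smallness from equi-integrability.

Bouchut and Crippa \cite{BC} reached the case in which $Db$ is a singular integral of an $L^1$ function by another route. They bound the quotient by the minimum of two quantities, obtained by dropping either term of the denominator. One is estimated in $L^p$. The other is estimated in weak $L^1$, by a theorem on the composition of a smooth maximal function with a singular integral. The logarithm then comes from interpolation.

\subsection{The split case and the proof given here}

Let $\R^N=\R^{n_1}\times\R^{n_2}$ and $b=(b_1,b_2)$. With the Vlasov--Poisson equation in mind, Bohun, Bouchut and Crippa \cite{BBC} treated gradients of the schematic form
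$$
\begin{pmatrix} D_1b_1 & D_2b_1\\ D_1b_2 & D_2b_2\end{pmatrix}
=\begin{pmatrix} K*L^1 & K*L^1\\ K*\IM & K*L^1\end{pmatrix},
$$
where $\IM$ stands for finite measures, the singular kernels act in $x_1$, and the entries carry coefficients depending on $x_2$. They measure the two groups of variables at different scales $\delta_1\ll\delta_2$, an idea going back to Bouchut \cite{B}, and develop an anisotropic version of the method of \cite{BC}. Later variants \cite{ACF,CLS} follow their scheme, and weak Lebesgue spaces and interpolation are still the tools in the recent work \cite{LM} on Fokker--Planck equations. Nguyen \cite{N} used finer weak type estimates to treat a different class, the singular integrals of $BV$ fields.

We prove the main result of \cite{BBC}, which is Theorem~\ref{fund} below, without this machinery. If $K$ is a singular kernel on $\R^d$ and $\phi_\var$ is a bump function at scale $\var$, then
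\begin{equation}\label{e:idea}
|K*\phi_\var(z)|\le C(\var+|z|)^{-d}\,.
\end{equation}
The right hand side decreases in $\var$, so one positive kernel dominates all scales $\var\ge\delta$ at once. Its integral over a ball is of order $\log(1/\delta)$, which is the same loss as the one produced by interpolation. We can therefore take absolute values in \eqref{e:idea} and use Fubini's theorem, as Jabin does in the absence of singular integrals.

The closest earlier arguments are thus those of \cite{J} and \cite{BBC}. From \cite{BBC} we keep the anisotropic functional, the use of product mollifiers and the order in which the parameters are chosen. The comparison with an average around the midpoint, and the splitting into a small part and an $L^2$ part, come from \cite{BC}. The bound \eqref{e:idea} is standard. Our contribution is the observation that it replaces both the weak type theory and the interpolation. Beyond basic measure theory and Fourier analysis, we use only the Hardy--Littlewood maximal theorem.

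\section{Background material}

We write $\La^d$ for Lebesgue measure, $B_r$ for the open ball of radius $r$ about the origin, and $\IM(\R^d)$ for the finite signed measures with the total variation norm. We set $\phi_\var=\var^{-d}\phi(\cdot/\var)$ and $\hat\phi(\zeta)=\int e^{-2\pi i x\cdot\zeta}\phi(x)\,dx$, so that $\|\phi\|_{L^\infty}\le\|\hat\phi\|_{L^1}$.

\subsection{Maximal functions}

Let $Mu(x)$ be the supremum of the averages of $|u|$ over balls centered at $x$. If $\phi$ is supported in $B_2$, then by definition
\begin{equation}\label{e:max}
|\phi_\var*u(x)|\le \La^d(B_2)\,\|\phi\|_{L^\infty}\,Mu(x)\qquad\text{for all }x\in\R^d,\ \var>0\,.
\end{equation}
The Hardy--Littlewood theorem \cite[Chapter I]{S} states that $M$ is bounded on $L^p(\R^d)$ for $1<p\le\infty$. With H\"older's inequality it gives
\begin{equation}\label{e:HL}
\|Mu\|_{L^1(B_\lambda)}\le C_{d,p,\lambda}\|u\|_{L^p(\R^d)}\,.
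\end{equation}

\subsection{Singular integrals}

\begin{defin}\label{d:kernel}
A tempered distribution $K$ on $\R^d$ is an \emph{admissible kernel} if $\hat K\in L^\infty$ and if, away from the origin, $K$ is a function with $|K(x)|\le C_0|x|^{-d}$. The associated \emph{admissible operator} is defined on $\IM(\R^d)+L^2(\R^d)$ by $\widehat{Sg}=\hat K\hat g$, and we put $\|S\|=\|\hat K\|_{L^\infty}+C_0$.
\end{defin}

The singular kernels of fundamental type used in \cite{BC,BBC} are admissible. They also satisfy $|\nabla K(x)|\le C_1|x|^{-d-1}$, which we shall not need. In general $Sg$ is only a tempered distribution, but $\|Sh\|_{L^2}\le\|S\|\|h\|_{L^2}$ by Plancherel's theorem.

\begin{lemma}\label{l:kernel}
Let $S$ be admissible, $\phi\in C_c^\infty(B_2)$ and $\mu\in\IM(\R^d)$. For all $x\in\R^d$ and $\var>0$,
$$
|\phi_\var*S\mu(x)|\le C_d\,\|S\|\,\|\hat\phi\|_{L^1}\int_{\R^d}\frac{d|\mu|(y)}{(\var+|x-y|)^d}\,.
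$$
\end{lemma}

\begin{proof}
If $|z|\le4\var$, we use Fourier inversion:
$$
|K*\phi_\var(z)|\le\|\hat K\|_{L^\infty}\|\hat\phi\|_{L^1}\,\var^{-d}\,.
$$
If $|z|>4\var$, then $\phi_\var(z-\cdot)$ is supported outside $B_{|z|/2}$, and so
$$
|K*\phi_\var(z)|\le 2^dC_0\|\phi\|_{L^1}\,|z|^{-d}\,.
$$
In both cases $|K*\phi_\var(z)|\le C_d\|S\|\|\hat\phi\|_{L^1}(\var+|z|)^{-d}$. Finally $\phi_\var*S\mu=(K*\phi_\var)*\mu$, since both sides are continuous and have Fourier transform $\hat K\widehat{\phi_\var}\hat\mu\in L^1$.
\end{proof}

\section{Regular Lagrangian flows}

The growth condition and the notion of flow are those of \cite{BC,BBC}.

\begin{itemize}
\item[{\bf (R1)}] One has $b(s,x)/(1+|x|)=\tilde b_1(s,x)+\tilde b_2(s,x)$ for some $\tilde b_1\in L^1((0,T);L^1(\R^N))$ and $\tilde b_2\in L^1((0,T);L^\infty(\R^N))$.
\end{itemize}

\begin{defin}\label{d:rlf}
Let $b$ satisfy {\bf (R1)} and let $t\in[0,T)$. Let $X:[t,T]\times\R^N\to\R^N$ be measurable, continuous in $s$ for local convergence in measure, and such that $\log(1+|X(s,\cdot)|)$ is bounded in $L^1_\loc$ uniformly in $s$. We call $X$ a \emph{regular Lagrangian flow} of $b$ starting at $t$, with \emph{compressibility constant} $L$, if:
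\begin{enumerate}
\item $\p_s\beta(X)=\nabla\beta(X)\cdot b(s,X)$ in distributions on $(t,T)\times\R^N$, whenever $\beta\in C^1(\R^N)$ and $(1+|z|)|\nabla\beta(z)|$ is bounded;
\item $X(t,x)=x$ for a.e.\ $x$;
\item $\int\varphi(X(s,x))\,dx\le L\int\varphi(x)\,dx$ for all $s$ and all measurable $\varphi\ge0$.
\end{enumerate}
\end{defin}

The next lemma is known (see \cite{BC}), and we include a proof for completeness. Write $\langle z\rangle=(1+|z|^2)^{1/2}$.

\begin{lemma}\label{l:flow}
After changing each $X(s,\cdot)$ on a null set, for a.e.\ $x$ the curve $X(\cdot,x)$ is absolutely continuous, starts at $x$, and solves $\p_sX=b(s,X)$. Moreover, for $\lambda>r>0$ the set $G_\lambda=\{x: X(s,x)\in B_\lambda\text{ for all }s\in[t,T]\}$ satisfies
$$
\La^N(B_r\setminus G_\lambda)\le\frac{2I_r}{\log\langle\lambda\rangle-\log\langle r\rangle}\,,\qquad
I_r=L\|\tilde b_1\|_{L^1(L^1)}+\La^N(B_r)\|\tilde b_2\|_{L^1(L^\infty)}\,.
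$$
\end{lemma}

\begin{proof}
By {\bf (R1)} and property (3), the function $J(x)=\int_t^T|b(s,X)|/(1+|X|)\,ds$ satisfies $\int_{B_r}J\le I_r$. Hence, for $\beta$ as in (1), $\beta(X)$ belongs to $W^{1,1}((t,T);L^1(B_r))$ for every $r$. As it is also continuous in measure, for every $s$ we have
$$
\beta(X(s,x))=\beta(x)+\int_t^s\nabla\beta(X(\tau,x))\cdot b(\tau,X(\tau,x))\,d\tau\qquad\text{for a.e.\ }x\,.
$$
Apply this to $\log\langle z\rangle$ and to the components of $z/\langle z\rangle$, and call the right hand sides $Y_0$ and $Y$. Then $e^{Y_0}Y$ is the required version of $X$, by the chain rule. Since $|\nabla\log\langle z\rangle|\le2/(1+|z|)$, we have $2J\ge\log\langle\lambda\rangle-\log\langle r\rangle$ a.e.\ on $B_r\setminus G_\lambda$. Chebyshev's inequality gives the estimate.
\end{proof}

\section{Regularity assumption and the anisotropic functional}

We write $x=(x_1,x_2)\in\R^{n_1}\times\R^{n_2}$, and use upper indices for the $N$ scalar components of a vector.

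\begin{itemize}
\item[{\bf (R2)}] For a.e.\ $s\in(0,T)$ and all $i,j\in\{1,\dots,N\}$,
$$
\p_jb^i(s,\cdot)=\sum_{k=1}^m\big(S^i_{jk}\,g^i_{jk}(s)\big)(x_1)\;a^i_{jk}(s,x_2)
$$
as distributions on $\R^N$, where:
\begin{itemize}
\item the $S^i_{jk}$ are admissible operators on $\R^{n_1}$;
\item $a^i_{jk}\in L^\infty((0,T);L^q(\R^{n_2}))$ for some $1<q\le\infty$;
\item $g^i_{jk}\in L^1((0,T);\IM(\R^{n_1}))$ in the block $D_1b_2$, that is, for $j\le n_1<i$;
\item $g^i_{jk}\in L^1((0,T)\times\R^{n_1})$ in the other three blocks.
\end{itemize}
\end{itemize}
This is assumption {\bf (R2)} of \cite{BBC}, with the four blocks written in one formula and with a wider class of kernels. As there, $g\in L^1((0,T);\IM)$ means that $\int_0^T\|g(s)\|_{\IM}\,ds$ is finite.

To quantify equi-integrability, fix a function $\omega$ with $\omega(\kappa)\to0$ as $\kappa\to\infty$ such that
\begin{equation}\label{e:omega}
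\iint_{\{|g^i_{jk}|>\kappa\}}|g^i_{jk}|\,dx_1\,ds\le\omega(\kappa)\qquad\text{outside the block }D_1b_2\,.
\end{equation}
One $\omega$ serves for a whole bounded equi-integrable family, because $\{|g|>\kappa\}$ has measure at most $\|g\|_{L^1}/\kappa$.

For $0<\delta_1\le\delta_2\le1/2$, let $A$ be the diagonal matrix given by $A(x_1,x_2)=(\delta_1x_1,\delta_2x_2)$. Given two flows $X$ and $\bar X$, with sets $G_\lambda$ and $\bar G_\lambda$ as in Lemma~\ref{l:flow}, the functional of \cite{BBC} is
\begin{equation}\label{e:Phi}
\Phi(s)=\int_\Omega\log\big(1+|A^{-1}(X(s,x)-\bar X(s,x))|\big)\,dx\,,\qquad\Omega=B_r\cap G_\lambda\cap\bar G_\lambda\,.
\end{equation}

\section{An $L^1$ estimate of anisotropic difference quotients}

Differentiating \eqref{e:Phi} produces the denominator $1+|A^{-1}(X-\bar X)|$. We keep both of its terms, and this is what makes an estimate in $L^1$ possible.

\begin{propos}\label{p:diff}
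Let $f\in L^1_\loc(\R^N)$ satisfy
$$
\p_jf=\sum_{k=1}^m\big(S_{jk}(\mu_{jk}+h_{jk})\big)(x_1)\;a_{jk}(x_2)\,,\qquad j=1,\dots,N\,,
$$
with $S_{jk}$ admissible, $\mu_{jk}\in\IM(\R^{n_1})$, $h_{jk}\in L^2(\R^{n_1})$ and $a_{jk}\in L^q(\R^{n_2})$, $q>1$. There is a measurable $U:\R^N\to[0,\infty]$ such that
\begin{equation}\label{e:diff}
\frac{|f(x)-f(y)|}{1+|A^{-1}(x-y)|}\le U(x)+U(y)
\end{equation}
for all Lebesgue points $x,y$ of $f$, and such that for every $\lambda>0$
\begin{equation}\label{e:U}
\|U\|_{L^1(B_\lambda)}\le C_{N,q,\lambda}\sum_{j,k}A_{jj}\,\|S_{jk}\|\,\|a_{jk}\|_{L^q}
\Big(\|\mu_{jk}\|_{\IM}\log\frac1{\delta_1}+\|h_{jk}\|_{L^2}\Big)\,.
\end{equation}
\end{propos}

\begin{proof}
Let $H(z)=\int_0^1(\theta\delta_1+|z|)^{-n_1}\,d\theta$ for $z\in\R^{n_1}$. With $C_N$ a large dimensional constant, define
$$
U(x)=C_N\sum_{j,k}A_{jj}\Big(\|S_{jk}\|\,H*|\mu_{jk}|+M(S_{jk}h_{jk})\Big)(x_1)\;Ma_{jk}(x_2)\,.
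$$
Since $H$ is radially decreasing, its integral over any ball of radius $\lambda$ is at most
$$
\int_{B_\lambda}H\le C_{n_1}\int_0^1\log\Big(1+\frac{\lambda}{\theta\delta_1}\Big)\,d\theta\le C_{n_1,\lambda}\log\frac1{\delta_1}\,.
$$
So \eqref{e:U} follows from Fubini's theorem, \eqref{e:HL} and the $L^2$ bound for $S_{jk}$.

To prove \eqref{e:diff}, fix $\rho(w)=\rho^1(w_1)\rho^2(w_2)$, where $\rho^1$ and $\rho^2$ are smooth, have integral one, and are supported in the unit balls. Put
$$
\ell=1+|A^{-1}(x-y)|\,,\qquad \xi=\frac{A^{-1}(x-y)}{2\ell}\in B_{1/2}\,,\qquad
\chi(z)=\frac{\rho\big((\ell A)^{-1}z-\xi\big)}{\det(\ell A)}\,,
$$
and let $F(\theta)=\chi_\theta*f(x)$ for $0<\theta\le1$. As $x$ is a Lebesgue point, $F(\theta)\to f(x)$ when $\theta\to0$. At the other end,
$$
F(1)=\int_{\R^N}f\Big(\frac{x+y}2-\ell Aw\Big)\rho(w)\,dw
$$
is symmetric in $x$ and $y$. It therefore suffices to show that $\int_0^1|F'(\theta)|\,d\theta\le\ell\,U(x)$.

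For each $j$ we can factor $w^j\rho(w-\xi)=\phi^j(w_1)\psi^j(w_2)$, with $\phi^j$ and $\psi^j$ supported in the balls of radius $2$ and with derivatives of each order bounded independently of $\xi$. In particular $\|\widehat{\phi^j}\|_{L^1}$ and $\|\psi^j\|_{L^\infty}$ are bounded by a dimensional constant. We have the identity between test functions
$$
\p_\theta\chi_\theta=-\frac1\theta\operatorname{div}(z\chi_\theta)
=-\ell\sum_jA_{jj}\,\p_j\big(\phi^j_{\theta\ell\delta_1}\otimes\psi^j_{\theta\ell\delta_2}\big)\,.
$$
Convolving it with $f$ gives
$$
F'(\theta)=-\ell\sum_{j,k}A_{jj}\,\big(\phi^j_{\theta\ell\delta_1}*S_{jk}(\mu_{jk}+h_{jk})\big)(x_1)\;\big(\psi^j_{\theta\ell\delta_2}*a_{jk}\big)(x_2)\,.
$$
We apply Lemma~\ref{l:kernel} to $\mu_{jk}$, and \eqref{e:max} to $S_{jk}h_{jk}$ and $a_{jk}$. Since $\ell\ge1$, we obtain
$$
|F'(\theta)|\le C_N\,\ell\sum_{j,k}A_{jj}\bigg(\int\frac{\|S_{jk}\|\,d|\mu_{jk}|(z)}{(\theta\delta_1+|x_1-z|)^{n_1}}+M(S_{jk}h_{jk})(x_1)\bigg)Ma_{jk}(x_2)\,.
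$$
The integral of the right hand side over $\theta\in(0,1)$ is $\ell\,U(x)$.
\end{proof}

\section{The fundamental estimate: main theorem and consequences}

\begin{theorem}\label{fund}
Suppose that $b$ satisfies {\bf (R1)} and {\bf (R2)}, and that $\bar b$ satisfies {\bf (R1)}. Let $X$ and $\bar X$ be regular Lagrangian flows of $b$ and $\bar b$, with the same starting time $t\in[0,T)$ and with compressibility constants $L$ and $\bar L$. Given $\gamma,r,\eta>0$, there are $\lambda>0$ and $C_{\gamma,r,\eta}>0$ such that, for every $s\in[t,T]$,
$$
\La^N\big(B_r\cap\{|X(s,\cdot)-\bar X(s,\cdot)|>\gamma\}\big)\le C_{\gamma,r,\eta}\,\|b-\bar b\|_{L^1((0,T)\times B_\lambda)}+\eta\,.
$$
Apart from $\gamma,r,\eta$ and $N,m,q,T$, these two constants depend only on:
\begin{itemize}
\item bounds for $L$, $\bar L$ and for the norms in {\bf (R1)} of $b$ and $\bar b$;
\item bounds for $\|S^i_{jk}\|$, $\|a^i_{jk}\|_{L^\infty(L^q)}$ and $\|g^i_{jk}\|_{L^1(\IM)}$;
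\item the modulus of equi-integrability $\omega$ in \eqref{e:omega}.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 6.1]{BBC}, including the dependence of the constants. That theorem assumes in addition that the kernels are of fundamental type and that $b\in L^p_\loc([0,T]\times\R^N)$ for some $p>1$. For $b$ satisfying {\bf (R1)} and {\bf (R2)}, two consequences are immediate:
\begin{itemize}
\item \emph{Uniqueness.} There is at most one regular Lagrangian flow of $b$ starting at $t$. Indeed, take $\bar b=b$ and let $\eta$ and $\gamma$ tend to zero.
\item \emph{Stability.} Let $b_n\to b$ in $L^1_\loc([0,T]\times\R^N)$, and let $X_n$ and $X$ be corresponding flows starting at $t$. If the norms in {\bf (R1)} and the compressibility constants are uniformly bounded, then $X_n(s,\cdot)\to X(s,\cdot)$ locally in measure, uniformly in $s$. Indeed, $\lambda$ and $C_{\gamma,r,\eta}$ do not depend on $n$.
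\end{itemize}
For the applications of the estimate to compactness, existence and Lagrangian solutions of the transport equation, see \cite{BC,BBC}.

\section{Proof of the fundamental estimate (Theorem~\ref{fund})}

By Lemma~\ref{l:flow} we fix $\lambda$ so large that the set $\Omega$ in \eqref{e:Phi} satisfies $\La^N(B_r\setminus\Omega)\le\eta/2$. We take $\delta_1=\alpha\delta$ and $\delta_2=\delta$, with $\alpha,\delta\in(0,1/2]$ to be chosen. The constants $C$ and $C_*$ below depend on $\lambda$ and on the data listed in the theorem, but not on $\alpha$ or $\delta$.

\subsubsection*{Step 1. Splitting the data}

Choose $\kappa=\kappa(\alpha)$ with $\omega(\kappa)\le\alpha^2$. We write each $g=g^i_{jk}$ as $\mu+h$, as follows.

In the block $D_1b_2$, where $A_{jj}/A_{ii}=\alpha$, take $\mu=g$ and $h=0$. In the other blocks, where $A_{jj}/A_{ii}\le1/\alpha$, take $\mu=g\mathbf 1_{\{|g|>\kappa\}}$ and $h=g\mathbf 1_{\{|g|\le\kappa\}}$. There $\iint|\mu|\le\alpha^2$ and $\iint|h|^2\le\kappa\iint|g|$. In all four blocks we thus have
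\begin{equation}\label{e:split}
\frac{A_{jj}}{A_{ii}}\int_0^T\|\mu^i_{jk}(s)\|_{\IM}\,ds\le C\alpha\,,\qquad
\frac{A_{jj}}{A_{ii}}\int_0^T\|h^i_{jk}(s)\|_{L^2}\,ds\le C\,\frac{\sqrt\kappa}{\alpha}\,.
\end{equation}

\subsubsection*{Step 2. Upper bound for the functional}

For a.e.\ $x$ the curve $A^{-1}(X-\bar X)$ is absolutely continuous and vanishes at time $t$. By the chain rule and the triangle inequality, for every $\tau\in[t,T]$,
$$
\Phi(\tau)\le\int_t^T\!\!\int_\Omega\bigg(\frac{|b-\bar b|(s,\bar X)}{\alpha\delta}
+\sum_{i=1}^N\frac1{A_{ii}}\,\frac{|b^i(s,X)-b^i(s,\bar X)|}{1+|A^{-1}(X-\bar X)|}\bigg)\,dx\,ds\,.
$$
For a.e.\ fixed $s$, Proposition~\ref{p:diff} applies to $f=b^i(s,\cdot)$ with the splitting of Step 1, and provides a function $U^i_s$. By Definition~\ref{d:rlf}(3), for a.e.\ $x\in\Omega$ both $X(s,x)$ and $\bar X(s,x)$ are Lebesgue points of $f$. They lie in $B_\lambda$ by the definition of $\Omega$. Hence \eqref{e:diff} and Definition~\ref{d:rlf}(3) bound the integral over $\Omega$ by
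$$
\frac{\bar L}{\alpha\delta}\,\|b(s,\cdot)-\bar b(s,\cdot)\|_{L^1(B_\lambda)}+(L+\bar L)\sum_{i=1}^N\frac{\|U^i_s\|_{L^1(B_\lambda)}}{A_{ii}}\,.
$$
We insert \eqref{e:U}, integrate in $s$ and use \eqref{e:split}. This gives
\begin{equation}\label{e:upper}
\Phi(\tau)\le\frac{\bar L}{\alpha\delta}\,\|b-\bar b\|_{L^1((0,T)\times B_\lambda)}
+C_*\Big(\alpha\log\frac1{\alpha\delta}+\frac{\sqrt\kappa}\alpha\Big)\,.
\end{equation}

\subsubsection*{Step 3. Choice of the parameters}

Since $|A^{-1}z|\ge|z|/\delta$, the integrand of $\Phi(\tau)$ is at least $\log(1+\gamma/\delta)$ wherever $|X-\bar X|>\gamma$. By \eqref{e:upper} and the choice of $\lambda$,
\begin{multline*}
\La^N\big(B_r\cap\{|X(\tau,\cdot)-\bar X(\tau,\cdot)|>\gamma\}\big)\\
\le\frac{\bar L\,\|b-\bar b\|_{L^1((0,T)\times B_\lambda)}}{\alpha\delta\log(1+\gamma/\delta)}
+C_*\,\frac{\alpha\log\frac1{\alpha\delta}+\frac{\sqrt\kappa}{\alpha}}{\log(1+\gamma/\delta)}+\frac\eta2\,.
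\end{multline*}
Fix $\alpha$ with $C_*\alpha\le\eta/4$, which also fixes $\kappa$. The middle term tends to $C_*\alpha$ as $\delta\to0$, so we can fix $\delta$ for which it is at most $\eta/2$. These choices depend only on the quantities listed in the theorem, which therefore holds with
$$
C_{\gamma,r,\eta}=\frac{\bar L}{\alpha\delta\log(1+\gamma/\delta)}\,.
$$
This completes the proof. \qed

\end{document}
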